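# The Bulk of the Spectrum of Euclidean Random Matrices at High Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high density spectrum of the matrix $f(x_i-x_j)$ built on uniformly distributed points, in any dimension, for a class of smooth functions $f$ which includes the Gaussian. The known high density expansion describes a vanishing fraction of the eigenvalues and leaves the others in an unresolved peak at zero. We prove a formula with vanishing relative error which holds from the known band down through this peak. The eigenvalue of rank $sN$ is the plane wave eigenvalue of the same rank, multiplied by a factor $Z(s)$ which does not depend on $f$. We give an exact expression for $Z$ and show that it is strictly smaller than the value $1-s$ given by the variational approximation.

## I. Introduction

Matrices whose entries are functions of the distances between random points describe vibrations, hopping and multiple scattering in amorphous media [1,2]. They are also the covariance matrices of spatial statistics. Their systematic study was started by Mézard, Parisi and Zee [1].

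We consider their ensemble without diagonal subtraction ($u=0$ in their notation). Take $N$ independent uniform points in a $d$-dimensional periodic box of volume $V=L^d$, and let

$$M_{ij}=\frac1V\sum_{k\in(2\pi/L)\mathbb Z^d}\tilde f(k)\,e^{ik\cdot(x_i-x_j)},\tag{1}$$

which is the periodic version of $f(x_i-x_j)$. We assume that $\tilde f(k)=e^{-h(|k|)}$, where $h$ is continuous on $[0,\infty)$, has a continuous positive derivative on $(0,\infty)$, and satisfies

$$\lim_{r\to\infty}rh'(r)=\infty,\qquad h'(r')\le Ch'(r)\quad\text{for } r,r'\ge1,\ \tfrac12\le r'/r\le2 .\tag{2}$$

This covers $\tilde f(k)=e^{-c|k|^b}$ for all $b,c>0$, and in particular the Gaussian example of [1].

When $N\to\infty$ at fixed $\rho=N/V$, the eigenvalue distribution converges to a law $\nu_\rho$ (Sec. III). We describe it by the eigenvalue of relative rank $s$, counted from the top:

$$\lambda_\rho(s)=\inf\{\lambda:\nu_\rho((\lambda,\infty))\le s\},\qquad 0<s<1 .$$

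Write $(dk)=d^dk/(2\pi)^d$ and define $k_F$ by $\int_{|k|\le k_F}(dk)=\rho$. The high density expansion of [1] assigns the eigenvalue $\rho\tilde f(k)$ to each plane wave. It therefore approximates $\lambda_\rho(s)$ by

$$W(s)=\rho\,e^{-h(k_Fs^{1/d})}.\tag{3}$$

That expansion is derived for eigenvalues of order $\rho$, that is for $s=O(1/\rho)$. The resulting density is not normalizable, and almost all eigenvalues lie in a peak at zero which the expansion does not resolve. A variational approximation was proposed in [1] for the whole spectrum, without an error estimate.

Higher orders in $1/\rho$ have since been studied in [3], and other derivations of the self-consistent equations are reviewed in [2]. Bordenave [4] proved, for compactly supported $f$, that $\nu_\rho$ exists and obeys a weak form of (3) on the scale $\rho$. In statistics, the eigenvalues of kernel matrices are compared with those of the integral operator, which here are given by (3), through absolute [5] and relative [6,7] perturbation bounds. We shall see that at fixed $s$ the ratio of the two does not tend to one. Exact prefactors are known in the opposite order of limits, where the kernel becomes flat at fixed $N$ [8]. To our knowledge, no asymptotically exact formula was available for the bulk of $\nu_\rho$.

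To state ours, let $X$ be a Poisson process of unit intensity in $\mathbb R^d$, and let $B_s$ be the centered ball with $\int_{B_s}(dk)=s$. Define

$$\Pi_s=\inf_g\Big\{|1-g(0)|^2+\sum_{x\in X}|g(x)|^2\Big\},\tag{4}$$

where $g$ runs over the continuous square integrable functions with Fourier transform supported in $B_s$. Put

$$\Delta(s)=\log(1-s)-\mathbb E\log\Pi_s,\qquad Z(s)=(1-s)\exp\Big[-\frac{\Delta(s)}s-\int_0^s\frac{\Delta(v)}{v^2}dv\Big].\tag{5}$$

The function $Z$ depends only on the dimension.

**Theorem.** *(a) On $(0,1)$ the function $Z$ is continuous and nonincreasing, and $0<Z(s)<1-s$. It has an asymptotic power series at $s=0$, which begins with*

$$Z(s)=1-s-\tfrac34c_ds^2+O(s^3).\tag{6}$$

*Here $c_d$ is the probability that $|k_1-k_2+k_3|\le1$ for three independent uniform points of the unit ball.*

*(b) For every $f$ as above and every $\epsilon>0$,*

$$\lim_{\rho\to\infty}\ \sup_{\epsilon/\rho\le s\le1-\epsilon}\left|\frac{\lambda_\rho(s)}{Z(s)W(s)}-1\right|=0 .\tag{7}$$

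The range in (7) starts in the band treated in [1] and extends over all but an arbitrarily small fraction of the spectrum. Within this range, (3) has vanishing relative error if and only if $s\to0$. Thus the condition $|k|\ll\rho^{1/d}$, proposed heuristically in [1], is both necessary and sufficient.

Sections II–V study the matrix obtained when $\tilde f$ is the indicator of a ball, and prove (a). Section VI deduces (b) from two matching bounds on determinants. Section VII compares the result with the variational approximation.

## II. Plane wave representation

Multiply all lengths by $\rho^{1/d}$, so that the density is one. From now on $L$ and $V$ refer to the rescaled box. We replace the $N$ points by a Poisson process $X$. The two samples can be coupled so as to differ by $o(N)$ points, so by interlacing they have the same limiting spectrum.

We write $\mathbb E_a$ for the average at intensity $a$, with $\mathbb E=\mathbb E_1$, and $X+x$ for the sample with one point added. We shall use two standard identities [9]:

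$$\mathbb E_a\sum_{x\in X}F(x,X)=a\int dx\,\mathbb E_aF(x,X+x),\qquad \partial_a\mathbb E_aF=\int dx\,\mathbb E_aD_xF,\tag{8}$$

where $D_xF(X)=F(X+x)-F(X)$. Positive constants $c,C$ may change from line to line.

Let $e_k\in\ell^2(X)$ have components $V^{-1/2}e^{ik\cdot x}$. For a summable weight $w\ge0$, let

$$M_w=\sum_kw(k)\,e_ke_k^* .$$

The matrix (1) corresponds to $w(k)=W(v(k))$, where $v(k)=\int_{|q|\le|k|}(dq)$. For radial integrands, $(dk)$ becomes $dv$. When $w$ is the indicator of a set $\Omega$ we write $M_\Omega$, and we abbreviate $M_{B_s}$ to $M_s$.

Order the momenta by increasing length, breaking ties arbitrarily, and let $\Omega_k$ be the set of those which precede $k$. Adding them one at a time gives

$$\det(1+M_w)=\prod_k\Big[1+w(k)\,e_k^*\big(1+M_{w1_{\Omega_k}}\big)^{-1}e_k\Big].\tag{9}$$

We can also add points one at a time, as in the theory of learning curves [10]. Let $m\sim sV$ be the number of momenta in $B_s$, and set

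$$b_x=\big(V^{-1/2}e^{-ik\cdot x}\big)_{k\in B_s},\qquad A_s=\sum_{x\in X}b_xb_x^*=(e_k^*e_{k'})_{k,k'\in B_s}.$$

The $m\times m$ matrix $A_s$ has the same nonzero eigenvalues as $M_s$. For $\eta>0$ define

$$K(x)=b_x^*(\eta+A_s)^{-1}b_x\le\frac m{\eta V},\qquad \Pi^L(x)=\frac1{1+K(x)} .$$

The formulas for a rank one perturbation give

$$\Pi^L(x)=\frac{\det(\eta+A_s(X))}{\det(\eta+A_s(X+x))}=\Big[\frac{\eta}{\eta+M_s(X+x)}\Big]_{xx},\tag{10}$$

and also

$$\Pi^L(x)=\min_g\Big\{|1-g(x)|^2+\sum_{x'\in X}|g(x')|^2+\eta\|g\|_2^2\Big\}.\tag{11}$$

The minimum is over trigonometric polynomials with frequencies in $B_s$. By (11), $\Pi^L$ increases with $X$ and $\eta$, and decreases with $s$. From (8), (10) and $\int b_xb_x^*\,dx=1$ we obtain two sum rules:

$$a\,\mathbb E_a(1-\Pi^L)=\frac1V\mathbb E_a\,{\rm Tr}\frac{A_s}{\eta+A_s}\le\frac mV,\qquad \mathbb E\,\eta K=\frac1V\mathbb E\,{\rm Tr}\frac{\eta}{\eta+A_s}.\tag{12}$$

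## III. Thermodynamic limit

### Eigenvalue distributions

We use the expansion over partitions which is familiar for Euclidean [4] and random Vandermonde [11] matrices. The joint cumulant of $n$ variables of the form $e_k^*e_{k'}$ is $V^{1-n}$ if their momentum transfers $k'-k$ add up to zero. Otherwise it vanishes.

Let $w$ be bounded, compactly supported and Riemann integrable. Represent $e_k^*M_w^pe_k$ by a path with $p+1$ vertices, one for each scalar product, and $p$ edges, which carry the summed momenta. A partition $\pi$ of the vertices into $|\pi|$ blocks folds the path into a connected graph, with momentum conserved at each block. Hence

$$\mathbb E\,e_k^*M_w^pe_k=\sum_\pi V^{-(p+1-|\pi|)}\sum_q\prod_{i=1}^pw\big(k+\chi_i(q)\big).\tag{13}$$

Here $q$ denotes the $p+1-|\pi|$ loop momenta, and the $\chi_i$ are linear forms with coefficients $0,\pm1$. Each loop momentum is itself one of the $\chi_i$, so it takes $O(V)$ values. Thus (13) is a finite sum of Riemann sums, bounded by $C^p(p+1)!$.

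In the covariance of two such quantities only partitions which join the two paths remain. They have $2p+1-|\pi|$ loop momenta and a prefactor $V^{|\pi|-2p-2}$, so the covariance is $O(1/V)$.

Multiplying by $w(k)/V$ and summing over $k$, we see that all moments of the eigenvalue distribution of $M_w$ converge in probability. The limits satisfy Carleman's condition, so the distribution converges.

For $w=W\circ v$, removing the momenta with $v(k)>R$ changes $M_w$ by a positive matrix whose mean trace per volume tends to $\int_R^\infty W\,dv$. By (2), this is small for large $R$. It follows that $\nu_\rho$ exists and that $V^{-1}\mathbb E\,{\rm Tr}\,\phi(M)\to\int\phi\,d\nu_\rho$ for every Lipschitz function $\phi$.

In the same way $A_s$ has a limiting eigenvalue law $\mu_s$. Since $\mathbb EA_s=1$, its centered moments involve only partitions of $p$ objects without singletons. Scaling the momenta by $s^{1/d}$ gives

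$$m_p(s):=\int(y-1)^pd\mu_s(y)=\sum_\pi c_\pi s^{p-|\pi|}=O(s^{p/2})\qquad(s\le1),\tag{14}$$

with $c_\pi$ independent of $s$. In particular $\mu_s$ is continuous in $s$, and

$$m_1=0,\qquad m_2=s,\qquad m_3=s^2,\qquad m_4=(2+c_d)s^2+s^3 .$$

The coefficient $c_d$ comes from the crossing pairing.

### Adding a momentum

Let $0\le v'\le v$. Suppose that $v(k)\to v$ as $L\to\infty$, and that $\Omega\subset\Omega_k$ is an initial segment of our ordering with $|\Omega|/V\to v'$.

Apply (13) with $w=1_\Omega$. Since $k\notin\Omega$, every partition for which some $\chi_i$ vanishes identically drops out. In the remaining terms each $\chi_i$ maps onto $\mathbb R^d$, so the condition $k+\chi_i(q)\in\partial B_{v'}$ defines a null set. The Riemann sums therefore converge to integrals which are continuous functions of $(v',v)$, including at $v'=v$.

By the variance bound and Carleman's condition, the spectral measure of $M_\Omega$ in the vector $e_k$ converges to a deterministic probability measure, which is continuous in $(v',v)$. Since $\|e_k\|^2=|X|/V$ is uniformly integrable, we obtain

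$$e_k^*(1+M_\Omega/\eta)^{-1}e_k\longrightarrow\sigma_\eta(v',v)\qquad\text{in }L^1,\tag{15}$$

where $\sigma$ is jointly continuous for $\eta>0$ and $0\le v'\le v$.

Define $Z_\eta(v)=\eta+\sigma_\eta(v,v)$, which increases with $\eta$. Equations (9) and (15) give

$$\Phi_\eta(s):=\lim_{L\to\infty}\frac1V\mathbb E\log\det(\eta+A_s)=s\int\log(\eta+y)\,d\mu_s(y)=\int_0^s\log Z_\eta(v)\,dv .\tag{16}$$

The last two expressions show that $\Phi_\eta(s)$ is continuously differentiable in $(s,\eta)$.

### Adding a point

Let $\Pi_{s,\eta}$ be defined by (4) with the extra term $\eta\|g\|_2^2$. Then $\Pi_{s,\eta}\ge\eta/(\eta+s)$, and $\Pi_{s,\eta}\downarrow\Pi_s$ as $\eta\downarrow0$. Realize the finite samples as restrictions of one Poisson process on $\mathbb R^d$. We claim that $\Pi^L(0)\to\Pi_{s,\eta}$ in $L^1$.

Let $\Pi^{L,R}\le\Pi^L(0)$ be computed from the points in $[-R,R]^d$ only. The kernel $\kappa_L$ of $M_s$ converges locally uniformly to $\kappa(x)=\int_{B_s}(dk)e^{ik\cdot x}$. By the last expression in (10), $\Pi^{L,R}$ converges to its infinite volume version. As $R\to\infty$ that version increases to $\Pi_{s,\eta}$, because the minimizers are bounded in $L^2$ and point evaluations pass to weak limits.

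It remains to bound $\mathbb E(\Pi^L(0)-\Pi^{L,R})$. Cut the box into equal cubes of side between $R/2$ and $R$. Let $M'$ be $M_s$ with all entries between different cubes deleted. By (8), (10) and monotonicity in $X$,

$$\mathbb E\big(\Pi^L(0)-\Pi^{L,R}\big)\le\frac1V\mathbb E\,{\rm Tr}\Big[\frac\eta{\eta+M_s}-\frac\eta{\eta+M'}\Big]\le\frac1\eta\Big[\frac1V\mathbb E\,{\rm Tr}(M_s-M')^2\Big]^{1/2}.$$

The last bracket is at most $\int|\kappa_L(x)|^2\min(1,C|x|/R)\,dx$, integrated over the box. Since $\int|\kappa_L|^2=m/V\to\int|\kappa|^2$, this tends to zero when $L\to\infty$ and then $R\to\infty$. The claim follows.

The first sum rule (12) now becomes

$$\mathbb E\,\Pi_{s,\eta}=1-s+s\int\frac\eta{\eta+y}\,d\mu_s(y).\tag{17}$$

The right side is continuous in $(s,\eta)$, and $\Pi_{s,\eta}$ is monotone in each parameter. Hence $\Pi_{s,\eta}$ is continuous in $L^1$, and

$$\psi_\eta(s):=-\mathbb E\log\Pi_{s,\eta}$$

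is continuous for $\eta>0$.

## IV. Small eigenvalues

To remove the regulator $\eta$ we must show that $A_s$ has few small eigenvalues. In this section we prove that for every $s_0<1$,

$$\int\frac{e^{-t}}{e^{-t}+y}\,d\mu_s(y)\le Ce^{-c\sqrt t}\qquad(0<s\le s_0,\ t\ge0),\tag{18}$$

with $c,C$ depending only on $d$ and $s_0$. By (12), $K$ is bounded independently of $\eta$ on a positive fraction of space. We shall show that this remains true inside most large cubes, and then use the fact that $K$ is band limited.

### A concentration inequality

Let $F$ be a bounded functional with $0\le D_xF\le1$. If $\theta>0$ and $a'(1-e^{-\theta})\ge a\theta$, then

$$\mathbb E_{a'}e^{-\theta F}\le e^{-\theta\,\mathbb E_aF}.\tag{19}$$

This is a variant of the exponential bounds obtained from logarithmic Sobolev inequalities [12], and it has a direct proof. For $0\le\omega\le1$, let $F_\omega(X)$ be the average of $F(X+X')$ over an independent Poisson process $X'$ of intensity $(1-\omega)a$. Then $0\le D_xF_\omega\le1$, and (8) gives

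$$\frac d{d\omega}\mathbb E_{\omega a'}e^{-\theta F_\omega}=\mathbb E_{\omega a'}\,e^{-\theta F_\omega}\int dx\Big[a'\big(e^{-\theta D_xF_\omega}-1\big)+a\theta D_xF_\omega\Big].$$

The bracket is nonpositive because $1-e^{-\theta D}\ge(1-e^{-\theta})D$ for $0\le D\le1$. Comparing $\omega=0$ with $\omega=1$ proves (19).

### The sum rule in a cube

Fix $s_0<a<a'<1$, and take $\theta$ small enough for (19) to hold. For large $L$, (12) gives

$$\mathbb E_a\Pi^L\ge\beta:=\frac{a-s_0}{2a}.$$

Let $Q$ be the cube of side $\ell\ge1$ centered at the origin, and let $Y(X)\in[0,1]$ be the average of $\Pi^L(x)$ over $Q$. It increases with $X$.

Put $n=\lceil\sqrt\ell\,\rceil$ and $\delta=(1-a')/n$. Let $\mathbb E'$ denote the average over an independent process $X'$ of intensity $\delta$. By (8) and (10),

$$F(X):=\delta|Q|\,\mathbb E'Y(X+X')=\mathbb E'\sum_{x\in X'\cap Q}\Big[\frac\eta{\eta+M_s(X+X')}\Big]_{xx}.$$

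Add a point $z$ to $X$, and let $G=\eta(\eta+M_s)^{-1}$ for the enlarged sample. By the Schur complement formula, the diagonal entry at $x$ has increased by $|G_{xz}|^2/G_{zz}$. Since $0\le G\le1$, these increments add up to at most $(G^2)_{zz}/G_{zz}\le1$. Thus (19) applies to $F$, and $\mathbb E_aF\ge\beta\delta|Q|$.

By Markov's inequality, a sample $X$ of intensity $a'$ satisfies $\mathbb E'Y(X+X')\ge\beta/2$, except with probability at most $e^{-\theta\beta\delta|Q|/2}$. For such an $X$, the event $Y(X+X')\ge\beta/4$ has conditional probability at least $\beta/4$.

A process of unit intensity is the union of $X$ and $n$ independent copies of $X'$. Since $Y$ is increasing, at unit intensity we get

$$\mathbb P(Y<\beta/4)\le e^{-\theta\beta\delta|Q|/2}+(1-\beta/4)^n\le2e^{-c\sqrt\ell}.\tag{20}$$

Set $\gamma=\beta/8$. When $Y\ge\beta/4$, we have $\Pi^L\ge\gamma$, and hence $K\le1/\gamma$, on a subset $S\subset Q$ with $|S|\ge\gamma|Q|$. None of the constants depends on $\eta$.

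### Extension to the whole cube

We follow the idea of Kovrijkine's proof of the Logvinenko–Sereda theorem [13]. The Remez inequality of Brudnyi and Ganzburg [14] states that a real polynomial $T$ of degree at most $j$ satisfies

$$\sup_Q|T|\le(4d\,|Q|/|S|)^j\sup_S|T|$$

for every convex body $Q$ and every subset $S\subset Q$ of positive measure.

The trigonometric polynomial $\eta K(x)$ takes values in $[0,1]$, and its frequencies lie in $2B_1$. By Bernstein's inequality, its directional derivatives of order $j$ are bounded by $C^j$. On $Q$ it therefore differs from its Taylor polynomial of degree $j-1$ by at most $R_j=(C\ell)^j/j!$. When $Y\ge\beta/4$, it follows that

$$\eta K(0)\le(4d/\gamma)^j\,(\eta/\gamma+R_j).$$

Take $j=\lceil C_1\ell\rceil$, with $C_1$ so large that $(4d/\gamma)^jR_j\le e^{-\ell}$. Together with (20) this gives

$$\mathbb E\,\eta K(0)\le\eta\,e^{C_2\ell}+e^{-\ell}+2e^{-c\sqrt\ell}.$$

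Choose $\eta=e^{-t}$ and $\ell=t/(2C_2)$. We may assume $\ell\ge1$, since (18) is trivial for bounded $t$. The second sum rule (12), with $L\to\infty$, proves (18) for $s_0/2\le s\le s_0$.

Finally, for any integer $n\ge1$, a change of length unit identifies $A_{s/n}$ with the average of $n$ independent copies of $A_s$. The function $A\mapsto{\rm Tr}\,\eta(\eta+A)^{-1}$ is convex, so the left side of (18) does not increase when $s$ is replaced by $s/n$. This proves (18) for all $s\le s_0$.

## V. The universal factor

We keep $s\le s_0<1$ and write $\eta=e^{-t}\le1$. By (18), $\mu_s$ has no atom at zero, so (17) gives

$$\mathbb E\,\Pi_s=1-s,\qquad \mathbb E(\Pi_{s,\eta}-\Pi_s)\le Cse^{-c\sqrt t}.\tag{21}$$

Integrating (18) from $t$ to infinity shows that $\Phi(s):=s\int\log y\,d\mu_s(y)$ is finite, and that

$$0\le\Phi_\eta(s)-\Phi(s)\le Cse^{-c\sqrt t}.\tag{22}$$

### Scaling identity

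A change of length unit maps intensity $a$ to intensity one, and maps $(s,\eta)$ to $(s/a,\eta/a)$. At intensity $a$, the limit in (16) is therefore $s\log a+a\Phi_{\eta/a}(s/a)$.

In finite volume, (8) and (10) show that the derivative of $V^{-1}\mathbb E_a\log\det(\eta+A_s)$ with respect to $a$ is $-\mathbb E_a\log\Pi^L$. Integrating and letting $L\to\infty$, we find

$$a\Phi_{\eta/a}(s/a)-\Phi_\eta(s)=\int_1^a\Big[\psi_{\eta/\alpha}(s/\alpha)-\frac s\alpha\Big]d\alpha .\tag{23}$$

Its derivative at $a=1$, evaluated with (16), relates the cost of adding a momentum to that of adding a point:

$$\log Z_\eta(s)=1+\frac{\Phi_\eta(s)-\psi_\eta(s)}s-\int\frac\eta{\eta+y}\,d\mu_s(y).\tag{24}$$

### Removal of the regulator

Let $\psi(s)=-\mathbb E\log\Pi_s$, and fix $a>1$ with $as_0<1$. Write (23) with $as$ in place of $s$, once for $\eta$ and once for $\eta'<\eta$. Subtract, use that $\Phi_\eta$ increases with $\eta$, and let $\eta'\to0$. Monotone convergence and (22) give

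$$\int_1^a\mathbb E\log\frac{\Pi_{as/\alpha,\eta/\alpha}}{\Pi_{as/\alpha}}\,d\alpha\le\Phi_\eta(as)-\Phi(as)\le Cse^{-c\sqrt t}.$$

The ratio under the logarithm is at least one. Its numerator is at least $\eta/2$ and its denominator is at most $\Pi_s$. With $\log_+=\max(\log,0)$, we conclude that

$$\mathbb E\log_+\frac{e^{-t}}{2\Pi_s}\le Cse^{-c\sqrt t}.\tag{25}$$

For every $t'\ge0$ we have the elementary inequality

$$\log\frac{\Pi_{s,\eta}}{\Pi_s}\le2e^{t'}(\Pi_{s,\eta}-\Pi_s)+\log_+\frac{e^{-t'}}{2\Pi_s}.$$

Take $t'$ to be a small multiple of $\sqrt t$. Then (21) and (25) give $0\le\psi(s)-\psi_\eta(s)\le Cs\,e^{-ct^{1/4}}$.

Every term in (24) therefore converges uniformly as $\eta\to0$. We denote the limit by $\log Z$, and check below that it agrees with (5). We have proved

$$\log Z(s)=1+\frac{\Phi(s)-\psi(s)}s,\qquad 0\le\log\frac{Z_{e^{-t}}(s)}{Z(s)}\le Ce^{-ct^{1/4}}\qquad(0<s\le s_0).\tag{26}$$

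In particular $Z$ is positive and continuous, and $\Phi(s)=\int_0^s\log Z(v)\,dv$.

### Proof of part (a)

By (14) and (18), $\Phi(v)/v\to0$ as $v\to0$. Letting $\eta\to0$ and then $a\to\infty$ in (23) gives $\Phi(s)=-s\int_0^s(\psi(v)-v)v^{-2}dv$. Hence

$$\log Z(s)=-\frac{\psi(s)-s}s-\int_0^s\frac{\psi(v)-v}{v^2}\,dv .\tag{27}$$

If $\psi(v)$ is replaced by $-\log(1-v)$, the right side equals $\log(1-s)$. Since $\psi(v)=-\log(1-v)+\Delta(v)$, equation (27) is the same as (5).

The variable $\Pi_s$ is not constant. Indeed, fix an admissible $g$ with $g(0)=1$. Conditionally on the ball of radius $R$ being empty, the mean of $\Pi_s$ is at most $\int_{|x|>R}|g|^2$, which is less than $1-s$ for large $R$. Jensen's inequality and (21) then give $\Delta(s)>0$, and so $Z(s)<1-s$.

For $s<s'$ we have $\Pi_{s'}\le\Pi_s\le1$, and therefore

$$\psi(s')-\psi(s)\ge\mathbb E(\Pi_s-\Pi_{s'})=s'-s .$$

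In Stieltjes form, (27) reads $d\log Z=-s^{-1}d(\psi-s)$. Thus $Z$ is nonincreasing and $\Phi$ is concave.

To expand at small $s$, insert the Taylor expansion of $\log y$ around $y=1$ in the definition of $\Phi$. On $y\ge1/2$ the remainder is controlled by (14). The region $y<1/2$ has mass $O(s^n)$ for every $n$, again by (14). By (18) and the Cauchy–Schwarz inequality, it contributes $O(s^n)$ for every $n$ as well. So $\Phi$ has a complete asymptotic series, which begins with

$$\Phi(s)=s\Big[-\frac{m_2}2+\frac{m_3}3-\frac{m_4}4\Big]+O(s^4)=-\frac{s^2}2-\Big(\frac16+\frac{c_d}4\Big)s^3+O(s^4).$$

This series can be differentiated. By concavity, $\Phi'(s)$ lies between the left and right difference quotients of step $s^n$, so an error $O(s^{2n})$ in $\Phi$ gives an error $O(s^n)$ in $\Phi'$. Exponentiating $\Phi'=\log Z$ gives (6) and completes the proof of (a).

## VI. High density limit

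We return to the matrix (1). Fix $\epsilon$, let $\epsilon/\rho\le s\le1-\epsilon$, and put $s_0=1-\epsilon/2$. All estimates below are uniform in $s$. With $Z(0)=1$, the function $\log Z$ is uniformly continuous on $[0,s_0]$. Define

$$\lambda_0(v)=Z(v)W(v),\qquad \zeta=\lambda_0(s),\qquad U(v)=\log\frac{W(v)}{W(s)},\qquad \tau=\frac1{|U'(s)|}.$$

Changing the rank by $\tau$ changes $W$ by a factor of order one. We must therefore count eigenvalues with an error $o(\tau)$.

Let $r=k_Fs^{1/d}$, which is bounded away from zero. Then $s/\tau=rh'(r)/d$, and (2) implies

$$\tau\le Cs,\qquad \tau\to0\ \text{ as }\rho\to\infty,\qquad \frac c\tau\le-U'\le\frac C\tau\ \text{ on }[s/2,2s].\tag{28}$$

For the second statement, use the first one when $s$ is small, and $rh'(r)\to\infty$ otherwise. We also have, for $t\ge0$,

$$\big|\{v:0\le U\le t\}\big|\le C\tau t,\qquad \big|\{v:-t\le U\le0\}\big|\le C\tau e^{t/2}.\tag{29}$$

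If $t\le cs/(2\tau)$, both bounds follow from (28). Otherwise $s\le C\tau t$, and the first set has length at most $s$. The second has length at most $Cse^{t/4}$, because (2) gives $-vU'(v)\ge4$ for $v\ge Cs$. This proves (29).

We compare the true spectrum with $\lambda_0$ through the function

$$\mathcal E(t)=\int\log_+\frac\lambda{\zeta e^t}\,d\nu_\rho(\lambda)-\int_0^{s_0}\log_+\frac{\lambda_0(v)}{\zeta e^t}\,dv,\qquad t\in\mathbb R .$$

We shall show that $\mathcal E$ is nonnegative and has a small weighted integral.

### Lower bound

Fix $v\le s_0$ and $\xi>0$, and let $D$ be the diagonal matrix with entries $w(k)$, $k\in B_v$. We have $M\ge M_{w1_{B_v}}$, and the latter matrix has the same nonzero eigenvalues as $D^{1/2}A_vD^{1/2}$. Since $\log_+$ is increasing and 1-Lipschitz, and $\log_+\ge\log$,

$${\rm Tr}\log_+\frac M\xi\ \ge\ \log\det\frac{D^{1/2}(A_v+\eta)D^{1/2}}\xi-\frac\eta\xi\,{\rm Tr}D .$$

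Average, divide by $V$, let $L\to\infty$, and then let $\eta\to0$. By (16) and (26),

$$\int\log_+(\lambda/\xi)\,d\nu_\rho\ge\int_0^v\log\big(\lambda_0(v')/\xi\big)\,dv'.$$

Since $\lambda_0$ is decreasing, maximizing over $v\le s_0$ gives

$$\mathcal E(t)\ge0\qquad\text{for all }t .\tag{30}$$

### Upper bound

We claim that

$$\int\log\Big(1+\frac\lambda\zeta\Big)d\nu_\rho\le\int_0^{s_0}\log\Big(1+\frac{\lambda_0(v)}\zeta\Big)dv+o(\tau).\tag{31}$$

By (9), the left side is the limit as $L\to\infty$ of

$$\frac1V\sum_k\mathbb E\log\Big(1+\frac{w(k)}\zeta S_k\Big),\qquad S_k=e_k^*\big(1+M_{w1_{\Omega_k}}/\zeta\big)^{-1}e_k .$$

The integral on the right of (31) corresponds to replacing $S_k$ by $Z(v(k))$. If $S_k$ is bounded by a quantity converging to some $Z'\ge Z$, the excess in the integrand is at most $\log(Z'/Z)$. Note also that $S_k$ increases when weights are lowered, and that $cW(s)\le\zeta\le W(s)$. Fix a large integer $J$ and split the momenta into three regions.

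*The region $U<-J$.* Here we use $\log(1+x)\le x$ and $\mathbb ES_k\le1$. By (29), the whole contribution is at most

$$C\int_{U<-J}e^U\,dv\le C\tau e^{-J/2}.$$

*The region $U>J$.* In the layer $j<U\le j+1$, all preceding momenta have $w/\zeta\ge e^j$. By (15), $S_k$ is bounded by a quantity converging to $\sigma_{e^{-j}}(v,v)\le Z_{e^{-j}}(v)$. By (26) and (29), the total excess is at most

$$C\tau\sum_{j\ge J}(j+1)\,e^{-cj^{1/4}} .$$

*The region $|U|\le J$.* This is an interval containing $s$, of length at most $C_J\tau$. It lies in $[0,s_0]$ for large $\rho$. Fix $\eta<e^{-J}$ and define $v'$ by $U(v')=\log(1/\eta)$. Keep only the momenta in $B_{v'}$, where $w/\zeta\ge1/\eta$. If there is no such $v'$, take $v'=0$ and keep none.

Then $S_k$ is bounded by a quantity converging to $\sigma_\eta(v',v)$. By (29), $v-v'\le C_{J,\eta}\tau\to0$. The uniform continuity of $\sigma_\eta$ gives $\sigma_\eta(v',v)\le Z_\eta(v)+o(1)$. The excess is therefore at most

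$$C_J\tau\Big[\sup_{0<v\le s_0}\log\frac{Z_\eta(v)}{Z(v)}+o(1)\Big].$$

Divide the three bounds by $\tau$. Let $\rho\to\infty$, then $\eta\to0$ using (26), and then $J\to\infty$. This proves (31).

### Proof of part (b)

The identity

$$\log(1+x)=\int_{-\infty}^\infty\frac{\log_+(xe^{-t})}{4\cosh^2(t/2)}\,dt$$

turns (31) into an upper bound on a weighted integral of $\mathcal E$. Since $\mathcal E\ge0$, we obtain

$$\int_{-1}^1\mathcal E(t)\,dt=o(\tau).\tag{32}$$

The function $\mathcal E$ is Lipschitz, with $\mathcal E'=\mathcal N_0-\mathcal N$ almost everywhere, where

$$\mathcal N(t)=\nu_\rho\big((\zeta e^t,\infty)\big),\qquad \mathcal N_0(t)=\big|\{v\le s_0:\lambda_0(v)>\zeta e^t\}\big| .$$

Fix $0<\delta<1/3$. Over a distance $O(\tau)$ the function $\log Z$ varies by $o(1)$. Hence (28) gives, for large $\rho$,

$$\mathcal N_0(\delta)\le s-c\delta\tau,\qquad \mathcal N_0(-\delta)\ge s+c\delta\tau .$$

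Suppose that $\lambda_\rho(s)>\zeta e^{3\delta}$. Then $\mathcal N\ge s$ on $[\delta,3\delta]$, so $\mathcal E'\le-c\delta\tau$ there. Since $\mathcal E(3\delta)\ge0$, we get $\mathcal E\ge c\delta^2\tau$ on $[\delta,2\delta]$. This contradicts (32) for large $\rho$.

Suppose instead that $\lambda_\rho(s)<\zeta e^{-3\delta}$. Then $\mathcal N\le s$ on $[-3\delta,-\delta]$, so $\mathcal E'\ge c\delta\tau$ there. Since $\mathcal E(-3\delta)\ge0$, we get $\mathcal E\ge c\delta^2\tau$ on $[-2\delta,-\delta]$, which again contradicts (32).

Thus $|\log(\lambda_\rho(s)/\zeta)|\le3\delta$ for large $\rho$, uniformly in $s$. This proves (7). ∎

## VII. Comparison with the variational approximation

Consider the example of [1], with $d=3$ and $f(x)=(2\pi)^{-3/2}e^{-x^2/2}$. Here $k_F=(6\pi^2\rho)^{1/3}$. The formula for the overlap of two unit balls gives

$$c_3=3\int_0^2q^2\Big(1-\frac{3q}4+\frac{q^3}{16}\Big)^2dq=\frac{34}{105}.$$

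The theorem becomes

$$\lambda_\rho(s)=(1+o(1))\,Z(s)\,\rho\,\exp\Big[-\tfrac12(6\pi^2\rho s)^{2/3}\Big],\qquad Z(s)=1-s-\tfrac{17}{70}s^2+O(s^3).\tag{33}$$

The peak at zero thus consists of eigenvalues which are exponentially small in $\rho^{2/3}$. In particular, under $\nu_\rho$ the variable $x=-2k_F^{-2}\log\lambda$ converges in law to the density $\frac32\sqrt x$ on $[0,1]$. On this logarithmic scale, the non-normalizable density of [1] is correct up to the point where its mass reaches one, and it is cut off there.

The variational approximation of [1] determines the resolvent $R(z)$ from

$$\frac1R=z-\int(dk)\,\frac{\tilde f(k)}{1-\rho R\tilde f(k)} .$$

We compare it with the exact result through the smoothed counting function $1+\zeta R(-\zeta)$, whose exact value is $\int\lambda(\lambda+\zeta)^{-1}d\nu_\rho$. Fix $s\in(0,1)$ and ask for which $\zeta>0$ this function equals $s$. The variational equation gives

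$$s=\int_0^\infty\frac{(1-s)W(v)}{\zeta+(1-s)W(v)}\,dv .\tag{34}$$

For the Gaussian, $U(s+\tau x)\to-x$. When $\zeta$ is of order $W(s)$, the integrand of (34) is therefore a Fermi function of width $\tau$, up to negligible tails. The right side equals

$$s+\tau\Big[\log\frac{(1-s)W(s)}{\zeta}+o(1)\Big].$$

By (7), the exact counting function has the same expansion with $Z(s)$ in place of $1-s$. Hence

$$\lim_{\rho\to\infty}\frac{\zeta_{\rm variational}}{\zeta_{\rm exact}}=\frac{1-s}{Z(s)}=\exp\Big[\frac{\Delta(s)}s+\int_0^s\frac{\Delta(v)}{v^2}\,dv\Big]>1 .\tag{35}$$

The approximation gives the correct exponential scale, but it overestimates the prefactor at every rank in the bulk, even at infinite density. By (5) and (21), its error comes exactly from replacing $\mathbb E\log\Pi_s$ by $\log\mathbb E\,\Pi_s$.

In conclusion, for all kernels satisfying (2), the bulk of the high density spectrum is the plane wave spectrum of the ball $|k|<k_F$, multiplied by one universal function of the rank. Our argument gives no rate of convergence in (7). It also leaves open the lower edge $s\to1$, kernels whose Fourier transform decays as a power, and the ensembles with $u\ne0$.
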